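\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\II{\mathrm{II}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Global bifurcation for the relative torsion problem]{Global bifurcation for the relative overdetermined torsion problem in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega\subset\R^{N-1}$ be a smooth bounded domain. We study the hypographs in $\omega\times(0,+\infty)$ in which the relative overdetermined torsion problem is solvable. Pacella, Ruiz and Sicbaldi obtained small perturbations of a flat hypograph from each simple Neumann eigenvalue of $\omega$. We show that every positive eigenvalue, of any multiplicity, produces an analytic curve of nontrivial solutions. We then prove a priori estimates, in all dimensions, which give a global bifurcation alternative and show that large solutions are flat. If $\omega$ is convex and has a hyperplane of symmetry, a connected family of solutions joins the flat ones to domains that pinch off at the base. If $\omega$ is convex and symmetric in each coordinate, every number below the first bifurcation height is the minimal height of a nontrivial solution.
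\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Serrin \cite{Se}, balls are the only smooth bounded domains of $\R^N$, $N\ge2$, whose torsion function has constant normal derivative. The problem has a relative version inside a container, where a Neumann condition is imposed on the walls and only the free part of the boundary is overdetermined. It describes the critical points of the relative torsion energy at fixed volume, see \cite{AIP}.

\medskip

Here the container is the half-cylinder $\Sigma=\omega\times(0,+\infty)$, where $\omega\subset\R^{N-1}$ is a bounded connected open set of class $C^\infty$. Fix $\alpha\in(0,1)$. For a positive function $v\in C^{1,\alpha}(\overline\omega)$ let
\[
\Omega_v=\{(x,y):\ x\in\omega,\ 0<y<v(x)\},
\]
let $\Gamma_v$ be the graph of $v$, and let $\widetilde\Gamma_v=\partial\Omega_v\cap\partial\Sigma$. The outer unit normals of $\Gamma_v$ and $\widetilde\Gamma_v$ are $\nu$ and $\eta$. We call $v$ a \emph{solution} if there are $u\in C^1(\overline{\Omega}_v)$ and a constant $c$ such that
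\begin{equation}\label{main}
\begin{cases}
\Delta u+1=0&\mbox{in }\Omega_v,\\
\partial_\eta u=0&\mbox{on }\widetilde\Gamma_v,\\
u=0,\quad \partial_\nu u=-c&\mbox{on }\Gamma_v.
\end{cases}
\end{equation}
Then $c=|\Omega_v|/|\Gamma_v|>0$. Since $\nabla u=-c\nu$ is tangent to the wall along $\partial\Gamma_v$, the graph meets $\partial\Sigma$ orthogonally. Every constant $v\equiv t>0$ is a solution, with $u=(t^2-y^2)/2$ and $c=t$. These solutions are called \emph{trivial}.

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the Neumann eigenvalues of $\omega$. Let $\beta>0$ be defined by $\sqrt\beta\tanh\sqrt\beta=1$, and put
\[
t_j=\sqrt{\beta/\lambda_j},\qquad j\ge1.
\]
The main theorem of Pacella, Ruiz and Sicbaldi \cite{PRS} gives a local curve of nontrivial solutions through $t_j$ when $\lambda_j$ is simple. It does not cover, for instance, the first eigenvalue of a disk, and it gives no information far from the trivial solutions. Our first result removes the hypothesis of simplicity.

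\begin{theorem}\label{Tlocal}
For every $j\ge1$ there is a real analytic curve $(-\e,\e)\ni s\mapsto v(s)\in C^{1,\alpha}(\overline\omega)$ such that:
\begin{enumerate}
\item $v(0)\equiv t_j$;
\item $v(s)$ is nonconstant for $s\neq0$;
\item $v(s)$ is a solution for every $s$.
\end{enumerate}
No positive constant other than the $t_j$ is a limit of nontrivial solutions.
\end{theorem}

The second result contains the estimates needed to leave the perturbative regime. It also addresses the question, recalled in \cite{PRS}, of whether rigidity holds for some range of volumes.

\begin{theorem}\label{Tbounds}
\begin{enumerate}
\item There is $m_*=m_*(\omega)$ such that every solution with $\min v\ge m_*$ is trivial.
\item For $0<\delta<R$, the solutions with $\delta\le v\le R$ form a compact subset of $C^{1,\alpha}(\overline\omega)$.
\item If $\omega$ is convex, every nontrivial solution satisfies $|\Omega_v|\le C(\omega)$. If moreover $\min v\ge\delta$, then $\max v\le C(\omega,\delta)$.
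\end{enumerate}
\end{theorem}

Thus a family of solutions cannot degenerate by turning vertical or by forming a singularity while its height stays under control. Consider the closure of the set of nontrivial solutions in $\{v\in C^{1,\alpha}(\overline\omega):v>0\}$, and let $\cC_j$ be its connected component containing $t_j$.

\begin{theorem}\label{Tglobal}
For every $j\ge1$, one of the following holds:
\begin{enumerate}
\item[(a)] $\inf_{v\in\cC_j}\min v=0$;
\item[(b)] $\sup_{v\in\cC_j}\max v=+\infty$;
\item[(c)] $\cC_j$ is compact, and the number of indices $k\ge1$ with $t_k\in\cC_j$ is even.
\end{enumerate}
If $\omega$ is convex, then \emph{(b)} implies \emph{(a)}, and for every odd $j$ and every $m\in(t_{j+1},t_j)$ there is a nontrivial solution with $\min v=m$.
\end{theorem}

With one reflection symmetry we can avoid the compact alternative, again whatever the multiplicities.

\begin{theorem}\label{Tsym}
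Assume that $\omega$ is invariant under $x_1\mapsto-x_1$. Let $\lambda_*$ be the least Neumann eigenvalue having an eigenfunction odd in $x_1$, and let $t_*=\sqrt{\beta/\lambda_*}$. There is a connected set $\cC$ of solutions such that:
\begin{enumerate}
\item the trivial elements of $\cC$ are exactly the constants $t\ge t_*$;
\item on the nontrivial elements of $\cC$, either $\inf\min v=0$ or $\sup\max v=+\infty$;
\item if $\omega$ is convex, then for every $m\in(0,t_*)$ there is a nontrivial $v\in\cC$ with $\min v=m$, and $\max v\ge c_0(\omega)>0$ for all $v\in\cC$.
\end{enumerate}
\end{theorem}

In case (3) the domains therefore pinch off without collapsing. If $\omega$ is convex and symmetric in each coordinate, Klartag \cite{Kl} proved that $\lambda_1$ has an eigenfunction which is odd in one of the coordinates. Hence \emph{for such bases, which include balls and ellipsoids, every $m\in(0,t_1)$ is the minimal height of a nontrivial solution}.

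We do not prove that this range is exact: Theorem \ref{Tbounds} gives a finite threshold $m_*$, and we do not know whether $m_*=t_1$ is admissible. We also leave open whether the symmetry can be dropped in Theorem \ref{Tsym}(3), and whether unbounded heights occur for some nonconvex base.

The space $C^{1,\alpha}(\overline\omega)$ is not chosen for convenience. The argument in the arXiv version of \cite{PRS} is carried out in $C^{2,\alpha}(\overline\omega)$. We show in Proposition \ref{notC2} that, if $N\ge3$ and $\partial\omega$ has positive curvature, no nontrivial solution near $t_1$ has that regularity. For this reason we do not use the results of \cite{PRS}, and Theorem \ref{Tlocal} also supplies a proof for simple eigenvalues. All solutions are smooth in $\omega$.

\medskip

Let us compare these theorems with other work. Bifurcation of periodic Serrin domains from slabs and cylinders is due to Fall, Minlend and Weth \cite{FMW}. For $N=2$ the global picture is known. Cerezo, Fern\'andez and Mira \cite{CFM} constructed a family of bands joining the flat strip to a chain of tangent disks, and Hauswirth and Mira \cite{HM} proved that there are no others. Their methods rely on complex analysis, and we know of no earlier global continuation result for \eqref{main} when $N\ge3$. Caldiroli, Iacopetti and Pacella \cite{CIP} proved that the torsion energy has a minimizer for every volume. Liang and Wang \cite{LW} showed that minimizers are close to half-balls for small volume and are flat for large volume, for any base. Theorem \ref{Tbounds}(3) requires convexity and concerns hypographs, but it applies to all solutions and not only to minimizers.

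\medskip

The proofs rest on two ingredients. The first is a slope estimate up to the wall. Interior gradient bounds for one-phase free boundary graphs were obtained by De Silva \cite{DS} and by De Silva and Jerison \cite{DJ}. Ours uses the maximum principle with an exponential weight, an idea taken from Korevaar's treatment of capillary graphs \cite{Ko}. The second is a reformulation of \eqref{main} as a fixed point equation for a compact order preserving map. It combines the hodograph transform of \cite{KN} with Schwarz's alternating method. The abstract arguments then follow B\"ohme \cite{Bo} and Rabinowitz \cite{R77} for potential operators, Rabinowitz \cite{R71} for global branches, and Dancer \cite{Da} for branches in cones.

\medskip

Section \ref{sec:hodo} introduces the hodograph transform and settles regularity. Section \ref{sec:est} contains the proof of Theorem \ref{Tbounds}. In Section \ref{sec:T} we construct the fixed point operator and compute its linearization. The bifurcation theorems are proved in Section \ref{sec:bif}.

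\section{The relative problem and the hodograph transform}\label{sec:hodo}

We write $\nabla'$ for the gradient in $x$ and $\langle\cdot\rangle$ for the mean over $\omega$. The second fundamental form of $\partial\omega$ is $\II=D\eta$, so that $\II\ge0$ if $\omega$ is convex. We set
\[
X=\{v\in C^{1,\alpha}(\overline\omega):\ \partial_\eta v=0\mbox{ on }\partial\omega\}.
\]
Glue two copies of $\overline\omega$ along $\partial\omega$, using the signed distance to $\partial\omega$ as a coordinate. This gives a closed smooth manifold $M$ with a Lipschitz metric. The space $X$ consists of the even functions in $C^{1,\alpha}(M)$, and weak solutions with a Neumann condition on the wall are even weak solutions on $M\times\R$. The bottom $\{y=0\}$ is removed in the same way, by even reflection in $y$.

We may therefore use the standard theory of equations in divergence form: the Harnack inequality, De Giorgi's theorem, and the $C^{1,\alpha}$ and $L^q$ estimates for Dirichlet or conormal conditions \cite{GT,Li}. In particular the function $u$ in \eqref{main} is in $C^{1,\alpha}(\overline\Omega_v)$ and, after flattening the domain, depends continuously on $v$.

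Throughout the paper $w=-u_y$. On the wall, away from the \emph{edge} $\partial\Gamma_v$, tangential differentiation of $\partial_\eta u=0$ gives
\begin{equation}\label{wall}
\partial_\eta w=0,\qquad \partial_\eta|\nabla u|^2=-2\,\II(\nabla'u,\nabla'u).
\end{equation}
We also use the vertical row of the stress-energy tensor,
\[
V=w\nabla u+\tfrac12\big(|\nabla u|^2-2u+c^2\big)e_N .
\]
It satisfies $\dv V=w(\Delta u+1)$. It is tangent to the wall, and on $\Gamma_v$ we have $2|\nabla u|\,V\cdot\nu=w(c^2-|\nabla u|^2)$.

\begin{proposition}\label{basic}
Let $v$ be a solution. Then $w>0$ in $\overline\Omega_v\cap\{y>0\}$, and $\langle w(\cdot,y)\rangle=y$ for $0\le y\le\min v$. Moreover $c\le\max v$, and
\begin{equation}\label{ham}
\big\langle (2u-|\nabla'u|^2)(\cdot,0)\big\rangle=c^2,\qquad
2\int_{\Omega_v}w^2=c^2|\Omega_v|-\int_{\Omega_v}u .
\end{equation}
\end{proposition}

\begin{proof}
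The function $w$ is harmonic, vanishes on the bottom and equals $c\nu_N>0$ on $\Gamma_v$. Hence it is positive for $y>0$. Its mean is found by integrating the equation over $\omega\times(0,y)$. Next, $c=|\Omega_v|/|\Gamma_v|\le\langle v\rangle$. The identities \eqref{ham} follow from the divergence theorem applied to $V$ and to $yV$, together with $\int|\nabla u|^2=\int u$.
\end{proof}

Where $w>0$, define $h$ by $u(x,h(x,s))=s$. Then $h_s=-1/w$, $\nabla'h=\nabla'u/w$ and $h(\cdot,0)=v$. Put $Dh=(\nabla'h,h_s)$ and, for $q<0$,
\[
\cL(s,p,q)=-\frac{1+|p|^2}{2q}+\Big(s-\frac{c^2}2\Big)q,\qquad A=D_{(p,q)}\cL .
\]
The Hessian of $\cL$ in $(p,q)$ is positive definite. Changing variables,
\[
\int\cL(s,Dh)\,dx\,ds=\int\Big(\frac{|\nabla u|^2}2-u+\frac{c^2}2\Big)dx\,dy,
\]
and $\int A(s,Dh)\cdot D\phi\,dx\,ds=\int V\cdot\nabla[\phi(x,u)]\,dx\,dy$ for every test function $\phi$. Hence the equation for $u$ and the condition $|\nabla u|=c$ on $\Gamma_v$ are equivalent to the weak form of
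\begin{equation}\label{hodo}
\dv A(s,Dh)=0\ \mbox{ for }s>0,\qquad A(s,Dh)\cdot e_N=0\ \mbox{ for }s=0 .
\end{equation}

\begin{proposition}\label{reg}
Let $v$ be a solution. Then $u$ is smooth in $\overline\Omega_v\setminus\partial\Gamma_v$, and $u\in W^{2,q}(\Omega_v)$ for all $q<\infty$. If $\delta\le v\le R$, $|\nabla u|\le L$, and $w\ge1/L$ for $y\ge\delta/2$, then
\[
\|v\|_{C^{1,\gamma}(\overline\omega)}\le C(\omega,\delta,R,L,\gamma)\qquad\mbox{for every }\gamma<1.
\]
\end{proposition}

\begin{proof}
Every solution satisfies these bounds for some $\delta,R,L$. The function $h$ is defined on $M\times[0,\delta/(2L)]$, and $Dh$ stays in a fixed compact convex subset of $\{q<0\}$. In local coordinates of $M$, the structure functions in \eqref{hodo} are Lipschitz in $x$. So each difference quotient $\phi$ of $h$ in an $x$-direction solves $\dv(\mathbf a\,D\phi+F)=0$ with the conormal condition on $s=0$. Here $\mathbf a$ is uniformly elliptic, and $\mathbf a$, $\phi$, $F$ are uniformly bounded.

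De Giorgi's theorem bounds $\nabla'h$ in some $C^{0,\gamma_0}$ up to $s=0$, so $v$ is bounded in $C^{1,\gamma_0}$. The estimate for the Dirichlet problem then bounds $u$, and hence $h$, in $C^{1,\gamma_0}$. Now $\mathbf a$ has a uniform modulus of continuity, and the $L^q$ estimate bounds $D\nabla'h$ in $L^q$ near $s=0$. The equation gives the same bound for $h_{ss}$, and the Sobolev embedding gives the estimate of $v$. Away from the edge the coefficients are smooth and the usual bootstrap applies, as in \cite{KN}.
\end{proof}

Since $|\nabla u|$ is constant on $\Gamma_v$, the vector $D^2u\,\nu$ is parallel to $\nabla u$ there. Consequently
\begin{equation}\label{robin}
\partial_\nu\big(|\nabla u|/w\big)=0\qquad\mbox{on }\Gamma_v\setminus\partial\Gamma_v .
\end{equation}

\section{A priori estimates}\label{sec:est}

In this section $v$ is a nontrivial solution with $m=\min v\ge\delta>0$. We write $g=|\nabla u|$, and $C$ denotes constants depending only on $\omega$ and $\delta$. We fix $\rho\in C^\infty(\overline\omega)$ with $\partial_\eta\rho=-1-\max|\II|$ on $\partial\omega$.

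\begin{proposition}\label{C1}
We have $m<c\le C$, $u\le C$ and $g\le C$.
\end{proposition}

\begin{proof}
The function $\psi=u+(y^2-m^2)/2$ is harmonic in $M\times(-m,m)$, even in $y$, and nonnegative for $y=\pm m$. Its mean on horizontal slices is the constant $\bar u=\langle u(\cdot,m)\rangle$, which is positive because $v$ is not constant. By the Harnack inequality there is $\theta=\theta(\omega,\delta)>0$ such that
\[
\theta\bar u\le\psi\le\bar u/\theta\qquad\mbox{for }|y|\le m-\delta .
\]
By comparison, $\psi\ge\theta\bar u(m-y)/\delta$ for $m-\delta\le y\le m$.

Let $v(x_0)=m$. Then $\nabla'v(x_0)=0$, even if $x_0\in\partial\omega$. At $(x_0,m)$ we thus have $\psi=0$ and $\psi_y=m-c$, and therefore $c-m\ge\theta\bar u/\delta>0$. On the other hand, the first identity in \eqref{ham} gives $c^2-m^2\le2\bar u$. Dividing, we get $c+m\le2\delta/\theta$. It follows that $\bar u\le C$, and then $u\le\max u(\cdot,0)\le C$.

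Finally let $\Psi=e^{2\rho}g^2+A_0u^2$. From $\Delta g^2=2|D^2u|^2$ we obtain $\Delta(e^{2\rho}g^2)\ge-Cg^2$. So we can fix $A_0\le C$ such that $\Delta\Psi\ge g^2-2A_0u$. By \eqref{wall}, $\partial_\eta\Psi<0$ on the wall wherever $g\ne0$. At a maximum point of $\Psi$ in the domain reflected across $y=0$, we therefore have $g=c$, or $g=0$, or $g^2\le2A_0u$. Hence $\Psi\le C$.
\end{proof}

The Harnack inequality and $\langle w(\cdot,\delta/2)\rangle=\delta/2$ give
\begin{equation}\label{wlow}
w(\cdot,\delta/2)\ge1/C .
\end{equation}
We propagate this bound to $\Omega'=\Omega_v\cap\{y>\delta/2\}$. Since $u$ need not be $C^2$ at the edge, we use the following weak maximum principle.

\begin{proposition}\label{wmp}
Let $q>N$, $B\in L^q(\Omega';\R^N)$, and let $Q\in W^{1,q}(\Omega')$ be smooth up to the boundary away from the edge. Assume that $\partial_\nu Q\le0$ on $\Gamma_v$, that $\partial_\eta Q\le0$ on the wall, and that $\Delta Q+B\cdot\nabla Q\ge0$ in $\{Q>k_0\}$. Then
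\[
Q\le k_1:=\max\{k_0,\max Q(\cdot,\delta/2)\}.
\]
\end{proposition}

\begin{proof}
Suppose that $k_1<k<\max Q$, and put $Q_k=(Q-k)^+$. Multiply the inequality by $Q_k\chi_\e$, where $\chi_\e$ cuts off an $\e$-neighborhood of the edge. The edge has codimension two, so $\nabla\chi_\e$ is bounded in $L^2$ and its support has vanishing measure. Letting $\e\to0$ and using the Sobolev inequality, we find
\[
\|\nabla Q_k\|_2^2\le\int|B||\nabla Q_k|Q_k\le C'\|B\|_{L^q(\{k<Q<\max Q\})}\|\nabla Q_k\|_2^2 ,
\]
with $C'$ independent of $k$. This is impossible for $k$ close to $\max Q$.
\end{proof}

\begin{proposition}\label{slope}
There is $K=K(\omega,\delta)\ge0$ such that $w\ge e^{-Ky}/C$ in $\Omega'$. If $\omega$ is convex, then $|\nabla'v|\le C$.
\end{proposition}

\begin{proof}
Suppose first that $\omega$ is convex. The derivatives $u_i$ are harmonic, so $\dv(w^2\nabla(u_i/w))=0$. Thus $Q=g^2/w^2$ satisfies $\Delta Q+2\nabla\log w\cdot\nabla Q\ge0$. By \eqref{wall}, \eqref{robin}, \eqref{wlow} and Proposition \ref{wmp}, we get $Q\le C$. On $\Gamma_v$ we have $Q=1+|\nabla'v|^2$, which proves the second assertion.

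Now let $\omega$ be arbitrary. Fix a smooth convex function $\Phi>0$ on $[0,\infty)$ which is constant near $0$ and satisfies $\Phi(t)=t$ for $t\ge\delta/2$. Then $0\le\Phi'\le1$, $t\Phi'\le\Phi$ and $\Phi'\le Ct$. At a point where $g>0$, choose axes with $\nabla u$ parallel to the first one. Then
\[
g\Delta g=|D^2u|^2-|\nabla g|^2\ge\sum_{i\ge2}u_{1i}^2+\frac{(1+u_{11})^2}{N-1}\ge\frac{|\nabla g|^2}{2N}-1 .
\]
Hence $G=\Phi(g)$ satisfies $\Delta G\ge|\nabla G|^2/(2NG)-C$, and $\ell=\log G$ satisfies
\begin{equation}\label{kato}
\Delta\ell\ge-\Big(1-\frac1{2N}\Big)|\nabla\ell|^2-C .
\end{equation}
Let $L=\max|\nabla\rho|/\delta$ and, for $K\ge1$ to be chosen,
\[
\varphi_0=\rho+Lu,\qquad\varphi=\varphi_0-Ky,\qquad Q=\ell-\log w+\varphi .
\]
Near $\Gamma_v$ we have $G=g$. So \eqref{robin} gives $\partial_\nu Q\le|\nabla\rho|-Lc-K\nu_N\le0$ on $\Gamma_v$. On the wall, \eqref{wall} gives $\partial_\eta Q\le\max|\II|+\partial_\eta\rho<0$.

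In the next computation $C$ does not depend on $K$. We omit terms of the form $B\cdot\nabla Q$; their coefficients $B$ belong to every $L^q$, $q<\infty$, by Proposition \ref{reg}. Using $\Delta\log w=-|\nabla\log w|^2$, the relation $\nabla\log w=\nabla\ell+\nabla\varphi-\nabla Q$, and \eqref{kato}, we obtain
\[
\Delta Q\ge\frac{|\nabla\ell|^2}{2N}+2\nabla\ell\cdot\nabla\varphi_0-2K\ell_y+|\nabla\varphi|^2-C .
\]
The point is that $\ell_y$ is small where $w/G$ is small. Indeed, with $\mathbf e=\Phi'(g)\nabla u/g$, which has norm at most $1$,
\[
\ell_y=-\frac wG\,\mathbf e\cdot\nabla\log w=-\frac wG\,\mathbf e\cdot(\nabla\ell+\nabla\varphi-\nabla Q).
\]
Where $Q>k_0:=\log K+\max\varphi_0$ we have $Kw/G\le1$. In that set, therefore,
\[
\Delta Q\ge\frac{|\nabla\ell|^2}{2N}-C|\nabla\ell|+|\nabla\varphi|^2-2|\nabla\varphi|-C .
\]
Since $|\nabla\varphi|\ge K-C$, we can fix $K=K(\omega,\delta)$ so that the right-hand side is nonnegative. Proposition \ref{wmp} and \eqref{wlow} now bound $Q$ from above. As $G\ge\Phi(0)>0$, the first assertion follows.
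\end{proof}

For convex bases we also use Weinberger's function \cite{W71}, as was done for cones in \cite{PT}. The next statement holds for all solutions, trivial or not.

\begin{proposition}\label{convex}
If $\omega$ is convex, then
\[
|\nabla u|^2+\frac2Nu\le c^2,\qquad|\Omega_v|\le(N+2)c|\omega|,\qquad c^2\le4\big(m^2+(\operatorname{diam}\omega)^2\big).
\]
\end{proposition}

\begin{proof}
The function $P=|\nabla u|^2+2u/N$ is subharmonic, equals $c^2$ on $\Gamma_v$, and satisfies $\partial_\eta P\le0$ on the wall. A maximum larger than $c^2$ would be attained away from $\overline\Gamma_v$, which the strong maximum principle and Hopf's lemma exclude.

Integrating $P\le c^2$ gives $(N+2)\int u\le Nc^2|\Omega_v|$. By both identities in \eqref{ham} and $w\le|\nabla u|\le c$,
\[
\frac{c^2|\Omega_v|}{N+2}\le\int_{\Omega_v}w^2\le c\int_{\Omega_v}w=c\int_\omega u(\cdot,0)\le c^3|\omega| .
\]
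Finally $u$, extended by zero, is $c$-Lipschitz in the convex set $\overline\Sigma$. It vanishes at a point of height $m$, and $\max u(\cdot,0)\ge c^2/2$ by \eqref{ham}. This gives the last inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tbounds}]
Part (1) is Proposition \ref{C1} with $\delta=1$. By Propositions \ref{C1}, \ref{slope} and \ref{reg}, the solutions with $\delta\le v\le R$ are bounded in $C^{1,\gamma}$ for $\gamma>\alpha$. They form a closed set, so (2) holds. In (3), the volume bound follows from Proposition \ref{convex} and $m<m_*$. The height bound follows from $|\nabla'v|\le C$ and $m<m_*$.
\end{proof}

\section{The fixed point operator and its linearization}\label{sec:T}

Fix $0<a<b$. Given $c>0$ and a positive $f\in X$, the \emph{upper problem} asks for $v\in X$ with $v>b$, and for $u$ of class $C^{1,\alpha}$ in the closure of $\Omega_v\cap\{y>a\}$, such that
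\begin{equation}\label{upper}
\begin{cases}
\Delta u+1=0&\mbox{in }\Omega_v\cap\{y>a\},\\
\partial_\eta u=0&\mbox{on the wall},\\
u=f&\mbox{on }\{y=a\},\\
u=0,\quad\partial_\nu u=-c&\mbox{on }\Gamma_v,
\end{cases}
\end{equation}
and $u_y<0$ up to the boundary. Equivalently, $h$ solves \eqref{hodo} in $D_f=\{0<s<f(x)\}$, with $h=a$ on $\{s=f\}$, $h_s<0$ and $h(\cdot,0)>b$. By the strict convexity of $\cL$ there is at most one solution, and it minimizes $\int_{D_f}\cL$ among functions with $h_s<0$ and the same values on $\{s=f\}$.

Let $\cU$ be the set of pairs $(c,f)$ for which the solution exists. For $(c,f)\in\cU$, let $z$ solve $\Delta z+1=0$ in $\omega\times(0,b)$, with $z=u$ on $\{y=b\}$ and the Neumann condition on the rest of the boundary. We define
\[
T(c,f)=z(\cdot,a).
\]

\begin{proposition}\label{T}
The set $\cU$ is open in $\R\times X$. The maps $T$ and $(c,f)\mapsto v$ are real analytic from $\cU$ to $X$, and $T$ is locally compact. The second map is a homeomorphism from $\{(c,f)\in\cU:f=T(c,f)\}$ onto the set of solutions with $\min v>b$.
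\end{proposition}

\begin{proof}
Put $H(x,\tau)=h(x,\tau f(x))$ on $M\times[0,1]$. The problem becomes $H=a$ on $\{\tau=1\}$ and
\[
\int\widetilde A\cdot D\phi=0\qquad\mbox{for all }\phi\mbox{ vanishing on }\{\tau=1\},
\]
where $\widetilde A$ is a rational expression in $c,\tau,f,\nabla'f$ and $DH$. It therefore depends analytically on $(c,f,H)\in\R\times X\times C^{1,\alpha}$, with values in $C^{0,\alpha}$. The derivative in $H$ is a uniformly elliptic operator in divergence form with $C^{0,\alpha}$ coefficients, with a Dirichlet condition on $\{\tau=1\}$ and a conormal one on $\{\tau=0\}$. By the Lax--Milgram theorem and the $C^{1,\alpha}$ estimate, it is an isomorphism onto the Banach space of functionals $\phi\mapsto\int F\cdot D\phi$ with $F\in C^{0,\alpha}$. The implicit function theorem, applied to even functions on $M$, shows that $\cU$ is open and that $H$ and $v=H(\cdot,0)$ are analytic.

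The function $u$ solves a linear Dirichlet problem determined by $(v,f)$. Flattening the domain by a map which is the identity for $y\le b$, we see that $u(\cdot,b)\in X$ is analytic in $(v,f)$. The map $u(\cdot,b)\mapsto z(\cdot,a)$ is affine and smoothing, so $T$ is analytic and locally compact.

If $f=T(c,f)$, then $u=z$ for $a\le y\le b$, and the two functions together solve \eqref{main}. Conversely, by Proposition \ref{basic}, a solution with $\min v>b$ gives the fixed point $(c,u(\cdot,a))$, which depends continuously on $v$.
\end{proof}

The trivial solutions correspond to $f_c=(c^2-a^2)/2$, $c>b$. Let $L_c=D_fT(c,f_c)$, which is a compact operator. Let $\{\xi_k\}_{k\ge0}$ be an orthonormal basis of Neumann eigenfunctions, and set $t_0=+\infty$.

\begin{proposition}\label{lin}
There are positive analytic functions $\mu_k(c)$, depending on $k$ only through $\lambda_k$, such that
\[
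\int_\omega(L_c\phi)\,\xi_k=\mu_k(c)\int_\omega\phi\,\xi_k\qquad\mbox{for all }\phi\in X .
\]
The number $\mu_k(c)-1$ has the sign of $t_k-c$, and $\mu_k'(t_k)<0$ whenever $b<t_k<\infty$.
\end{proposition}

\begin{proof}
We linearize \eqref{hodo} at $h=\sqrt{c^2-2s}$ and return to the variable $y$. This gives $\dv(y^2\nabla\dot h)=0$, with $\dot h_y=0$ on $\{y=c\}$. Hence $\dot u=y\dot h$ is harmonic, equals $\phi$ on $\{y=a\}$, and satisfies $c\dot u_y=\dot u$ on $\{y=c\}$.

Let $\kappa=\sqrt{\lambda_k}$. The $k$-th Fourier coefficient of $\dot u(\cdot,y)$ is a multiple of
\[
\psi_k(y)=c\cosh\big(\kappa(c-y)\big)-\frac{\sinh\big(\kappa(c-y)\big)}{\kappa},
\]
where $\psi_0(y)=y$. This function is positive on $(0,c]$. The corresponding coefficient of $\dot z$ is a multiple of $\cosh(\kappa y)$. So the formula holds with
\[
\mu_k(c)=\frac{\psi_k(b)\cosh(\kappa a)}{\psi_k(a)\cosh(\kappa b)} .
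\]
The Wronskian of $\cosh(\kappa y)$ and $\psi_k$ is constant. Evaluating it at $y=c$, we find
\[
\mu_k(c)-1=\big(1-\kappa c\tanh(\kappa c)\big)\,\frac{\cosh(\kappa a)\cosh(\kappa c)}{\psi_k(a)}\int_a^b\frac{dy}{\cosh^2(\kappa y)},
\]
and the remaining assertions follow.
\end{proof}

In particular $I-L_c$ is invertible unless $c$ is one of the $t_k$. When it is invertible, the Leray--Schauder index of $f_c$ is
\begin{equation}\label{index}
(-1)^{\#\{k\ge0\,:\ t_k>c\}} .
\end{equation}

\section{Bifurcation argument and proof of the main results}\label{sec:bif}

We first recall the abstract tools.

\begin{itemize}
\item \emph{Curve selection} \cite{Lo}. If $p$ lies in the closure of a semianalytic set $S$, there is an analytic curve $\gamma$ on $(-\e,\e)$ with $\gamma(0)=p$ and $\gamma((0,\e))\subset S$.
\item \emph{Rabinowitz's theorem} \cite{R71}, \cite[Section 3.4]{Ni}. Consider a locally compact fixed point equation in an open subset of $\R\times X$, with a line of trivial solutions whose degenerate points are isolated. If a component of the closure of the nontrivial solutions is compact, then the jumps of the index at its trivial points add up to zero.
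\item \emph{The fixed point index on a closed convex set} \cite[Section 11]{Am}. It is defined for compact maps from a relatively open bounded subset into the set, without fixed points on the relative boundary. It is additive and invariant under homotopies, also with varying domains. If the map takes values in a smaller closed convex set, the index can be computed there.
\end{itemize}

\subsection{Proof of Theorem \ref{Tlocal}}
The last assertion follows from Propositions \ref{T} and \ref{lin} and the implicit function theorem.

Fix $j\ge1$ and $a<b<t_j$. Let $E$ be the eigenspace of $\lambda_j$ and let $\Pi$ be the $L^2$-projection onto $E$. It commutes with $L_c$, and $I-L_{t_j}$ is invertible on $\ker\Pi$. So for $(c,e)\in\R\times E$ near $(t_j,0)$ there is an analytic function $f(c,e)$ with
\[
\Pi f=e,\qquad f-T(c,f)\in E,\qquad f(c,e)=f_c+e+O(|e|^2).
\]

We claim that the reduced equation is variational. Let $u^-$ solve $\Delta u^-+1=0$ in $\omega\times(0,a)$, with $u^-=f$ on $\{y=a\}$ and the Neumann condition elsewhere. The energy
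\[
\cE(c,f)=\int_{D_f}\cL(s,Dh)+\int_{\omega\times(0,a)}\Big(\frac{|\nabla u^-|^2}2-u^-\Big)
\]
is analytic, by the proof of Proposition \ref{T}. Given $\phi\in X$, take a cutoff $\chi(y)$ with $\chi(a)=1$ and $\chi=0$ for $y\ge b$. For small $\e$ of either sign, the hodograph of $u+\e\chi\phi$ is a competitor for the upper problem with datum $f+\e\phi$. It is the minimizer when $\e=0$, so it can be used to differentiate the first integral. We obtain
\[
D_f\cE(c,f)\phi=\int_\omega(u^-_y-u_y)(x,a)\,\phi(x)\,dx .
\]
If $f-T(c,f)\in E$, then $u-z$ and $u^--z$ are found by separation of variables. With $\kappa=\sqrt{\lambda_j}$,
\[
(u^-_y-u_y)(\cdot,a)=\kappa_0\big(f-T(c,f)\big),\qquad\kappa_0=\kappa\tanh(\kappa a)+\kappa\coth\big(\kappa(b-a)\big).
\]
Hence $\cJ(c,e)=\cE(c,f(c,e))-\cE(c,f_c)$ satisfies $\nabla_e\cJ=\kappa_0(f-T(c,f))$, which proves the claim. Moreover
\[
\cJ(c,e)=\tfrac12\zeta(c)|e|^2+O(|e|^3),\qquad\zeta=\kappa_0(1-\mu_j),\qquad\zeta(t_j)=0<\zeta'(t_j).
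\]

For $\vartheta$ in the unit sphere $S$ of $E$, consider
\[
\Psi(\sigma,\vartheta,c,r)=\sigma^{-2}\cJ(c,\sigma r\vartheta)-\tfrac12\zeta'(t_j)\,c .
\]
This function extends analytically to $\sigma=0$, where it equals $\frac12\zeta(c)r^2-\frac12\zeta'(t_j)c$. The latter has a nondegenerate critical point at $(c,r)=(t_j,1)$. So for small $\sigma$ and all $\vartheta\in S$, the equations $\Psi_c=\Psi_r=0$ determine $(c,r)$ analytically near $(t_j,1)$. Let $\Psi_\sigma^0(\vartheta)$ be the resulting value of $\Psi$.

If $\sigma\ne0$ and $\vartheta$ is critical for $\Psi^0_\sigma$, then $\nabla_e\cJ=0$ at $e=\sigma r\vartheta\neq0$. This gives a nonconstant fixed point of $T$, hence a nontrivial solution. For each $\sigma$ the function $\Psi^0_\sigma$ has a maximum on $S$. Therefore the semianalytic set
\[
\{(\sigma,\vartheta):\ \sigma>0,\ d\Psi^0_\sigma(\vartheta)=0\}
\]
accumulates at some point $(0,\vartheta_0)$. Curve selection gives an analytic curve $(\sigma(s),\vartheta(s))$ through that point which lies in this set for $s>0$. By analyticity, $d\Psi^0_{\sigma(s)}(\vartheta(s))=0$ and $\sigma(s)\ne0$ for all small $s\ne0$. The corresponding functions $v(s)$ have the required properties. \qed

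\subsection{Proof of Theorem \ref{Tglobal}}
If (a) and (b) fail, $\cC_j$ is compact by Theorem \ref{Tbounds}(2). Choose $a<b<\inf_{\cC_j}\min v$. By Proposition \ref{T}, Rabinowitz's theorem applies to $\cC_j$. By \eqref{index}, the index jumps by $\pm2$ at $t_k$ if $\lambda_k$ has odd multiplicity, and does not jump otherwise. So $\cC_j$ contains an even number of points of odd multiplicity, which is (c).

Let $\omega$ be convex. Then (b) implies (a) by Theorem \ref{Tbounds}(3). Suppose that $j$ is odd, $t_{j+1}<m<t_j$, and no nontrivial solution has $\min v=m$. By connectedness, $\cC_1,\dots,\cC_j$ all lie in $\{\min v>m\}$. Hence they satisfy (c) and contain no $t_k$ with $k>j$. They thus split $\{1,\dots,j\}$ into sets of even cardinality, which is impossible. \qed

\subsection{Proof of Theorem \ref{Tsym}}
Let $\omega^+=\omega\cap\{x_1>0\}$, which is connected, and let a star on a function denote composition with the reflection in $x_1$. Let $\xi$ be an odd eigenfunction for $\lambda_*$ which is positive in $\omega^+$, and let $\mu_*(c)$ be its multiplier in Proposition \ref{lin}. Define the closed convex set
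\[
\cK=\{f\in X:\ f\ge f^*\mbox{ in }\omega^+\}.
\]
Fix $0<a<b<\delta<t_*$.

\medskip\noindent
\emph{Step 1: if $(c,f)\in\cU$ and $f\in\cK$, then $T(c,f)\in\cK$.}
Over $\omega^+$ we have $D_{f^*}\subset D_f$. There $(h^*-h)^+$ vanishes on $\{x_1=0\}$ and on $\{s=f^*\}$. Extend it by zero and use it as a test function in the equations of $h$ and $h^*$. The strict monotonicity of $A$ gives $h\ge h^*$. Thus $v\ge v^*$ and $u\ge u^*$ over $\omega^+$, and then $z\ge z^*$ by the maximum principle.

\medskip\noindent
\emph{Step 2: for $c>t_1$, the index of $f_c$ relative to $\cK$ is $-1$.}
By Step 1, $L_c\cK\subset\cK$. Since $I-L_c$ is invertible, a linear homotopy replaces $T$ near $f_c$ by $f_c+L_c(f-f_c)$. Next we deform $L_c$ linearly to $\phi\mapsto\mu_0\langle\phi\rangle$. This preserves $\cK$, and no nonzero fixed point appears because $\mu_0>1>\mu_k>0$ for $k\ge1$. The last map takes values in the constants, where its index is the sign of $1-\mu_0$.

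\medskip
Let $\cZ$ be the set of points of $\cU$ which are limits of sequences $(c_n,f_n)\in\cU$ with
\begin{equation}\label{pert}
f_n\in\cK,\qquad f_n=T(c_n,f_n)+\sigma_n\xi,\qquad0<\sigma_n\to0 .
\end{equation}
It is a relatively closed set of fixed points, and we identify its elements with solutions.

\medskip\noindent
\emph{Step 3: if $(c,f_c)\in\cZ$, then $c\ge t_*$.}
The map $T$ commutes with the reflection. So $\phi_n=f_n-f_n^*$ satisfies
\[
\phi_n=L_c\phi_n+o(\|\phi_n\|)+2\sigma_n\xi ,
\]
and $\phi_n\neq0$ by \eqref{pert}. Since $L_c$ is compact, a subsequence of $\phi_n/\|\phi_n\|$ converges to an odd function $\phi\ne0$. It satisfies $\phi\ge0$ in $\omega^+$ and $\phi=L_c\phi+\sigma\xi$ for some $\sigma\ge0$. Then $\int\phi\xi>0$ and $(1-\mu_*(c))\int\phi\xi\ge0$. Hence $\mu_*(c)\le1$, that is, $c\ge t_*$.

\medskip\noindent
\emph{Step 4: if $\omega$ is convex, every $(c,f)\in\cZ$ satisfies}
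\begin{equation}\label{c0}
2N(N+2)\,|\omega|\,c^2\ge\int_{\omega^+}x_1^2\,dx .
\end{equation}
Let $v_n,u_n,z_n$ correspond to a sequence \eqref{pert} converging to $(c,f)$. The function $P_n=|\nabla u_n|^2+u_n/N$ is subharmonic, equals $c_n^2$ on $\Gamma_{v_n}$, and satisfies $\partial_\eta P_n\le0$ on the wall. For large $n$ we also have $P_n<c_n^2$ on $\{y=a\}$, by Proposition \ref{convex} applied to the limit. Hence $P_n\le c_n^2$, and so
\[
c_n-|\nabla u_n|\ge\frac{u_n}{2Nc_n} .
\]

In $O_n=\Omega_{v_n^*}\cap\{x_1>0\}$, define $d=z_n-z_n^*$ for $y\le b$ and $d=u_n-u_n^*$ for $y\ge b$. This function is continuous, and it is nonnegative by Step 1. For $a\le y\le b$, \eqref{pert} gives
\[
u_n-z_n=\sigma_n\,\xi(x)\,\frac{\sinh(\sqrt{\lambda_*}(b-y))}{\sinh(\sqrt{\lambda_*}(b-a))} .
\]
So $d_y$ has a strictly negative jump across $\{y=b\}$. Thus $d$ is superharmonic and not identically zero. On the top $\Gamma_n$ of $O_n$ we have $d=u_n$, and
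\[
\partial_\nu d\ge c_n-|\nabla u_n|\ge\frac d{2Nc_n} .
\]
By Hopf's lemma, $d>0$ at the points of $\Gamma_n$ lying over $\omega^+$. Testing with $x_1^2/(d+\e)$ gives
\[
\frac1{2Nc_n}\int_{\Gamma_n}\frac{x_1^2\,d}{d+\e}\le\int_{O_n}\nabla d\cdot\nabla\frac{x_1^2}{d+\e}\le\int_{O_n}|\nabla x_1|^2\le|\Omega_{v_n}| .
\]
Let $\e\to0$ and then $n\to\infty$. The volume bound of Proposition \ref{convex} yields \eqref{c0}.

\medskip\noindent
\emph{Step 5: continuation.}
By Proposition \ref{C1} there is $\bar c>t_1$ such that the only solution with $c=\bar c$ and $\min v\ge\delta$ is the trivial one. Put $p=(\bar c,f_{\bar c})$. By Step 2, the perturbed equation in \eqref{pert} is solvable near $p$ for small $\sigma_n$, so $p\in\cZ$. Take $R>\max\{\bar c,1/\delta\}$, and let $\cZ'$ be the part of $\cZ$ where $c\le\bar c$ and $\delta\le v\le R$. It is compact by Theorem \ref{Tbounds}(2). We claim that the component $\cC^\delta$ of $p$ in $\cZ'$ contains a solution with $\min v=\delta$ or $\max v=R$.

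If not, we can write $\cZ'=\cZ_1\cup\cZ_2$, where $\cZ_1,\cZ_2$ are disjoint compact sets, $p\in\cZ_1$, and $\delta<v<R$ on $\cZ_1$. Let $\mathcal O$ be a small relatively open neighborhood of $\cZ_1$ in $(0,\bar c]\times\cK$. We choose it so that $\overline{\mathcal O}\subset\cU\setminus\cZ_2$, the map $T$ is compact on $\overline{\mathcal O}$, and $\delta<v<R$ on $\overline{\mathcal O}$. Then the relative boundary $\partial\mathcal O$ does not meet $\cZ$.

By the definition of $\cZ$ and the compactness of $T$, for all small $\sigma>0$ the equation $f=T(c,f)+\sigma\xi$ has no solution on $\partial\mathcal O$. Its index relative to $\cK$ on the slices of $\mathcal O$ is therefore independent of $c$. The index is $0$ for small $c$, where the slice is empty. At $c=\bar c$ the only unperturbed fixed point in $\overline{\mathcal O}$ is $p$, so for small $\sigma$ the index is $-1$ by Step 2. This contradiction proves the claim. The solution it provides is nontrivial, because $\delta<t_*$ (Step 3) and $R>\bar c$.

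\medskip
Let $\cC$ be the union of the constants $t\ge t_*$ and of the sets $\cC^\delta$ for a sequence $\delta\to0$, with $a,b$ chosen for each $\delta$. It is connected, since each $\cC^\delta$ contains a constant $\bar c>t_*$. Step 3 gives (1), and Step 5 gives (2).

If $\omega$ is convex, we take $R$ larger than the height bound of Theorem \ref{Tbounds}(3). Then $\cC^\delta$ reaches $\min v=\delta$. So $\min v$ takes every value $m\in(0,t_*)$ on $\cC$, necessarily at a nontrivial solution by (1). The lower bound on $\max v$ follows from \eqref{c0} and $\max v\ge c$. \qed

\subsection{Regularity at the edge}
We end by justifying the choice of the function space.

\begin{proposition}\label{notC2}
Let $N\ge3$ and assume that $\II$ is positive definite. Then no nontrivial solution close enough to $t_1$ in $X$ belongs to $C^{2,\alpha}(\overline\omega)$.
\end{proposition}

\begin{proof}
Let $v\in C^{2,\alpha}(\overline\omega)$ be a solution. Its even extension to $M$ is $C^{2,\alpha}$. Written in nondivergence form, the Laplacian of $M$ has Lipschitz leading coefficients. Its only discontinuous coefficient multiplies the normal derivative of $u$, which is H\"older continuous and vanishes on the wall. So the Schauder theory gives $u\in C^{2,\alpha}(\overline\Omega_v)$, and \eqref{wall} extends to the edge. There $\eta$ is tangent to $\Gamma_v$, so $\partial_\eta|\nabla u|^2=0$. Hence $\II(\nabla'u,\nabla'u)=0$, which means that $\nabla'v=0$ on $\partial\omega$.

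Suppose that nontrivial solutions $v_n$ of this kind converge to $t_1$. By Proposition \ref{lin} and the compactness of $L_{t_1}$, a subsequence of the normalized differences $f_n-f_{c_n}$ converges in $X$ to an eigenfunction $e$ of $\lambda_1$. With the same normalization, $v_n-c_n$ converges to $e/\psi_1(a)$. Thus $\nabla'e=0$ on $\partial\omega$, and a nonzero partial derivative of $e$ is a Dirichlet eigenfunction with eigenvalue $\lambda_1$. But $\lambda_1$ is smaller than the first Dirichlet eigenvalue, by the inequalities of Faber--Krahn and Szeg\H o--Weinberger \cite{W56}.
\end{proof}

The curvature term in \eqref{wall} is the one that is lost when $\partial_\eta$ and $\partial_\nu$ are commuted at the edge, as is done in \cite[Section 2]{PRS}. It is absent when $N=2$.

\begin{thebibliography}{99}

\bibitem{AIP} D. G. Afonso, A. Iacopetti and F. Pacella, \emph{Energy stability for a class of semilinear elliptic problems}, J. Geom. Anal. 34 (2024).

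\bibitem{Am} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976), 620--709.

\bibitem{Bo} R. B\"ohme, \emph{Die L\"osung der Verzweigungsgleichungen f\"ur nichtlineare Eigenwertprobleme}, Math. Z. 127 (1972), 105--126.

\bibitem{CIP} P. Caldiroli, A. Iacopetti and F. Pacella, \emph{A shape optimization problem in cylinders and related overdetermined problems}, arXiv:2409.09448.

\bibitem{CFM} A. Cerezo, I. Fern\'andez and P. Mira, \emph{On the classification of Serrin planar domains}, arXiv:2601.09649.

\bibitem{Da} E. N. Dancer, \emph{Global solution branches for positive mappings}, Arch. Rational Mech. Anal. 52 (1973), 181--192.

\bibitem{DS} D. De Silva, \emph{Bernstein-type techniques for 2D free boundary graphs}, arXiv:math/0612454.

\bibitem{DJ} D. De Silva and D. Jerison, \emph{A gradient bound for free boundary graphs}, Comm. Pure Appl. Math. 64 (2011), 538--555.

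\bibitem{FMW} M. M. Fall, I. A. Minlend and T. Weth, \emph{Unbounded periodic solutions to Serrin's overdetermined boundary value problem}, Arch. Ration. Mech. Anal. 223 (2017), 737--759.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HM} L. Hauswirth and P. Mira, \emph{All Serrin bands are unduloidal}, arXiv:2610.20581.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 4 (1977), 373--391.

\bibitem{Kl} B. Klartag, \emph{A Berry--Esseen type inequality for convex bodies with an unconditional basis}, Probab. Theory Related Fields 145 (2009), 1--33.

\bibitem{Ko} N. J. Korevaar, \emph{Maximum principle gradient estimates for the capillary problem}, Comm. Partial Differential Equations 13 (1988), 1--31.

\bibitem{LW} X. Liang and W. Wang, \emph{Volume-dependent geometry and symmetry transitions of torsion optimizers in infinite cylinders}, arXiv:2610.25267.

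\bibitem{Li} G. M. Lieberman, \emph{Oblique derivative problems for elliptic equations}, World Scientific, 2013.

\bibitem{Lo} S. \L ojasiewicz, \emph{Ensembles semi-analytiques}, IHES lecture notes, 1965.

\bibitem{Ni} L. Nirenberg, \emph{Topics in nonlinear functional analysis}, Courant Lecture Notes 6, Amer. Math. Soc., 2001.

\bibitem{PRS} F. Pacella, D. Ruiz and P. Sicbaldi, \emph{Nontrivial solutions to the relative overdetermined torsion problem in a cylinder}, arXiv:2404.09272.

\bibitem{PT} F. Pacella and G. Tralli, \emph{Overdetermined problems and constant mean curvature surfaces in cones}, Rev. Mat. Iberoam. 36 (2020), 841--867.

\bibitem{R71} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{R77} P. H. Rabinowitz, \emph{A bifurcation theorem for potential operators}, J. Funct. Anal. 25 (1977), 412--424.

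\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{W56} H. F. Weinberger, \emph{An isoperimetric inequality for the $N$-dimensional free membrane problem}, J. Rational Mech. Anal. 5 (1956), 633--636.

\bibitem{W71} H. F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
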